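# Tractable Stationary Equilibria in Markov Games: A Dichotomy for Solution Concepts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary Nash and coarse correlated equilibria of discounted general-sum Markov games are PPAD-hard to compute. This has prompted a search for other solution concepts, such as risk-averse quantal response equilibria (RQE). We determine which concepts can succeed. Take any continuous rule that assigns values to stage games, commutes with adding constants, and satisfies a mild growth bound. We prove that it has a critical discount factor $\gamma^*$. Below $\gamma^*$, value iteration converges in every game. Above $\gamma^*$, computing a stationary solution to constant accuracy is PPAD-hard. Moreover, $\gamma^*=1$ exactly when a linear change of payoff coordinates turns the rule into a sequence of zero-sum games. It follows that no choice of convex risk measures and quantal responses makes stationary RQE tractable for all discount factors, unless a player ignores her opponent or PPAD is easy. For entropic risk with log-barrier responses, we locate the largest tractable horizon up to an absolute constant.

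**Keywords:** Markov games, stationary equilibria, multi-agent reinforcement learning, risk aversion, value iteration, PPAD.

## 1 Introduction

Agents trained by multi-agent reinforcement learning (MARL) usually run stationary policies. In single-agent problems and two-player zero-sum games, optimal stationary policies can be computed because the Bellman operator is a contraction [7]. In general-sum games, even stationary coarse correlated equilibria are PPAD-hard [4, 5].

One response is to change the solution concept. Mazumdar, Panaganti and Shi [1] gave agents risk aversion and bounded rationality. They showed that the resulting RQE are tractable in matrix games and finite-horizon Markov games, under conditions that do not involve the payoffs. Zhang and Mazumdar [2, 3] extended this approach to stationary policies by finding conditions under which the RQE Bellman operator contracts.

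Two questions remain. Is there a model of behavior whose stationary equilibria are tractable in all games and for all discount factors? And when value iteration fails, could another algorithm succeed? We answer both for every concept that is defined by solving a stage game at each state, subject to two elementary axioms.

**Contributions:** Section 2 defines this class of concepts. In Section 3 we prove that each has a sharp threshold $\gamma^*$, with convergence of value iteration below it and PPAD-hardness above it (Theorem 1). Thus no algorithm extends the range of discount factors covered by value iteration, apart from its endpoint, unless PPAD has polynomial-time algorithms. We then classify the concepts with $\gamma^*=1$ (Theorem 2). The threshold and the classification extend to discontinuous rules, including semialgebraic selections of Nash, correlated or Stackelberg equilibria.

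In Section 4 we apply these results to RQE. For all risk measures and regularizers under which both players take their opponent into account, stationary RQE are PPAD-hard once $\gamma$ is close to one. This holds with two players, two actions and rewards in $[0,1]$ (Theorem 3). For entropic risk and log-barrier responses, the largest tractable horizon has order $(\epsilon_1\epsilon_2\tau_1\tau_2)^{1/4}$, regardless of the number of actions (Theorem 4). For the other model analyzed in [1], reverse KL with logit responses, every discount factor is hard (Theorem 5).

### 1.1 Related Works

**Hardness of stationary equilibria.** Daskalakis, Golowich and Zhang [4] and Jin, Muthukumar and Sidford [5] proved PPAD-hardness for stationary Nash and coarse correlated equilibria. Farina et al. [6] extended this to single-controller games. These reductions build gates from the sharp best responses of expected-utility maximizers. A general concept may react to payoffs smoothly and arbitrarily weakly, so we must construct gates from the axioms alone.

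**Value iteration with other stage operators.** Littman and Szepesvári [8] showed that any nonexpansive stage operator gives a convergent algorithm. Friend-or-Foe Q-learning [9] and Coco-Q [10] are multi-agent examples. Value iteration can fail for Nash and correlated equilibria [11] and for the Boltzmann operator [12]. Our results are a converse to the principle of [8], and they apply to all algorithms.

**Risk-averse MARL.** RQE were introduced in [1]. The contraction theorem of [2] assumes Lipschitz metric penalties, and its bound on $\gamma$ involves the numbers of actions. The later paper [3] enlarges the uniqueness region for stage games and analyzes an actor-critic method. These works give sufficient conditions. We know of no earlier lower bound for stationary RQE in the regime where the stage games are tractable.

**Techniques.** Our construction of norms follows the theory of the joint spectral radius [15, 16]. We also use the link between rank-one matrices and ellipticity [17], Poincaré's rescaling at a repelling fixed point [18], universal approximation [14], and the Pure-Circuit problem [13].

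**Notations:** Let $X=\mathbb R^n$ be the space of payoff vectors. It carries a fixed norm $|\cdot|$, which is the max norm unless stated otherwise. For a tuple of vectors, $|\cdot|$ is the largest norm of an entry. Linear functionals are written as row vectors.

## 2 Solution Concepts for Markov Games

### 2.1 Stage Games

A stage game with $m$ joint actions is a table $Q\in X^m$, where $Q(a)$ is the payoff vector of joint action $a$. We describe a concept by the values it assigns to such tables.

**Definition 1 (Solution concept).** A *stage map* is a continuous function $\Phi:X^m\to X$ satisfying:

1. *Translation invariance:* $\Phi(Q+c)=\Phi(Q)+c$ when $c\in X$ is added to every entry.
2. *Bounded growth:* $|\Phi(Q)|\le |Q|+C_\Phi$ for some constant $C_\Phi$.

A *solution concept* $\mathcal C$ is a nonempty set of stage maps, in which $m$ may vary.

The second axiom holds whenever each player's value lies within a constant of the range of her payoffs.

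**Example 1.** For $n=1$, the maximum, the value of a zero-sum matrix game, and the Boltzmann average $\sum_aQ(a)e^{Q(a)}/\sum_ae^{Q(a)}$ are stage maps. For $n=2$, so is the RQE value when the RQE is unique. The coco value used in [10] is defined by $V_1+V_2=\max(Q_1+Q_2)$ and $V_1-V_2=\operatorname{val}(Q_1-Q_2)$. It is a stage map for the norm $\max\{|x_1+x_2|,|x_1-x_2|\}$.

### 2.2 Stationary Solutions

A *Markov game over $\mathcal C$* has a finite state set $S$, a map $\Phi_s\in\mathcal C$ at each state, rewards $r(s,a)\in X$, and transitions $P(\cdot\mid s,a)$. For $\gamma\in(0,1)$, its Bellman operator on $X^S$ is

$$(TV)(s)=\Phi_s\Big(r(s,\cdot)+\gamma\sum_{s'}P(s'\mid s,\cdot)V(s')\Big).$$

A *$\delta$-solution* is a $V$ with $|V-TV|\le\delta$, and a *solution* is a $0$-solution. Put $K=\max|r(s,a)|+\max_sC_{\Phi_s}$. Since $|TV|\le K+\gamma|V|$, a solution exists by Brouwer's theorem, and every $\delta$-solution satisfies

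$$|V|\le (K+\delta)/(1-\gamma).\tag{1}$$

**Definition 2 (Hardness).** The concept $\mathcal C$ is *hard at $\gamma$* if there are a finite $\mathcal C_0\subseteq\mathcal C$ and constants $B,\delta>0$ for which the following problem is PPAD-hard: given a game over $\mathcal C_0$ with rational data and $|r|\le B$, find a $\delta$-solution.

## 3 Conditions for Computational Tractability of Stationary Solutions

### 3.1 The Critical Discount Factor

A contraction argument may use any norm on payoff vectors. It may also solve for some coordinates first, if they do not depend on the others. The next definition allows both.

**Definition 3 (Critical discount factor).** A *$\lambda$-certificate* for $\mathcal C$ is a chain of subspaces $0=E_0\subsetneq\dots\subsetneq E_d=X$, with a norm $\|\cdot\|_j$ on each $E_j/E_{j-1}$, that has the following property. For all $\Phi\in\mathcal C$, all $j$, and all $Q,Q'$ with $Q-Q'\in E_j^m$,

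$$\Phi(Q)-\Phi(Q')\in E_j\qquad\text{and}\qquad \|\Phi(Q)-\Phi(Q')\|_j\le\lambda\max_a\|Q(a)-Q'(a)\|_j .$$

Let $\Lambda$ be the infimum of the $\lambda$ for which a certificate exists, and set $\gamma^*=1/\Lambda$. If no certificate exists, $\gamma^*=0$.

Translation invariance gives $\Lambda\ge1$. Our main theorem says that these certificates account for all tractable cases. Its proof is in Appendices A and B.

**Theorem 1.** *Let $\mathcal C$ be a solution concept and let $0<\gamma<1$.*

*(a) If $\gamma<\gamma^*$, every game over $\mathcal C$ has a unique solution, and value iteration converges to it from every starting point. A $\delta$-solution can be found with $O(\log(2+K/\delta))$ evaluations of $T$.*

*(b) If $\gamma=\gamma^*$, a $\delta$-solution can be found with $O((1+K/\delta)\log(2+K/\delta))$ evaluations of $T$.*

*(c) If $\gamma>\gamma^*$, then $\mathcal C$ is hard at $\gamma$.*

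*The implied constants depend only on $\mathcal C$ and $\gamma$.*

**Remark 1.** The easy and hard cases concern the same problem. For fixed $\mathcal C_0,B,\delta$, parts (a) and (b) use a bounded number of evaluations. By uniform continuity, the stage values can be read to sufficient accuracy from a fixed finite table. So the problem in Definition 2 is solvable in polynomial time when $\gamma\le\gamma^*$.

The proof of (c) has three parts. If there is no certificate, some finite piece of a game amplifies and inverts a small change in continuation values. A long chain of such pieces computes a bounded, nonconstant function of one linear functional of its input, so it acts as a neuron. Recurrent networks of these neurons then encode a PPAD-complete problem.

### 3.2 Concepts That Are Tractable for Every Discount Factor

**Definition 4 (Zero-sum tower).** The concept $\mathcal C$ is a *zero-sum tower* if there is a basis $w_1,\dots,w_n$ of linear functionals on $X$ with the following property, for every $j$ and every $\Phi\in\mathcal C$. If

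$$w_iQ(a)=w_iQ'(a)\ \ \text{for all } i<j,\qquad\text{and}\qquad w_jQ(a)\le w_jQ'(a),$$

for every $a$, then $w_j\Phi(Q)\le w_j\Phi(Q')$.

To explain the name, fix the first $j-1$ coordinates of the table. Then $w_j\Phi(Q)$ is a monotone, translation invariant function $F$ of $x=(w_jQ(a))_a$. Every such function has the known minimax representation (see [19])

$$F(x)=\max_{y\in\mathbb R^m}\ \min_a\ \big(x_a-y_a+F(y)\big).$$

Solving a game over a tower therefore amounts to solving $n$ zero-sum stochastic games, one after another.

**Theorem 2.** *A solution concept has $\gamma^*=1$ if and only if it is a zero-sum tower. Every other concept is hard at all $\gamma$ sufficiently close to one, even with rewards in $[0,1]^n$.*

For instance, the coco value is a tower. The Boltzmann average is not monotone, so it is hard for $\gamma$ near one even with a single agent.

The coco value compares utilities across players. A concept that makes no such comparisons can be a tower only in a degenerate way.

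**Corollary 2.1.** *Suppose that $\Phi(DQ)=D\Phi(Q)$ for every $\Phi\in\mathcal C$ and every positive diagonal matrix $D$. If $\gamma^*=1$, then some player's value never depends on the payoffs of the others.*

Selections of Nash or correlated equilibria are usually discontinuous, and their Bellman equations need not have solutions. The natural remedy is to allow ties to be broken at random. Call $V$ a *relaxed $\delta$-solution* if each $V(s)$ lies within $\delta$ of the convex hull of $\{\Phi_s(Q'):|Q'-Q|\le\delta\}$, where $Q=r(s,\cdot)+\gamma PV$ is the table at $s$.

A *smoothing* of $\Phi$ is a map

$$\Psi(Q)=\int\Phi(Q+Z)\,\varphi(Z)\,dZ,$$

where $\varphi$ is a smooth, compactly supported probability density on $X^m$. Let $\mathcal C^\circ$ be the set of all smoothings of maps in $\mathcal C$. Its members are smooth stage maps.

**Proposition 1.** *Suppose the maps in $\mathcal C$ satisfy both axioms but are only continuous almost everywhere. Let $\gamma^*$ be the critical discount factor of $\mathcal C^\circ$.*

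- *For $\gamma\le\gamma^*$, relaxed $\delta$-solutions can be found within the bounds of Theorem 1, counting evaluations of a smoothed Bellman operator.*
- *For $\gamma>\gamma^*$, finding them is hard in the sense of Definition 2.*
- *We have $\gamma^*=1$ if and only if Definition 4 holds at points of continuity. Corollary 2.1 also holds at points of continuity.*

The results of this subsection are proved in Appendix C.

## 4 Application to Risk-Averse Markov Games

### 4.1 Stationary RQE

We use the two-player discounted model of [3]. Players have aggregate risk aversion in the sense of [1], and they evaluate transitions by expectation.

Given her opponent's mixed strategy $q$, player $i$ uses a convex risk measure

$$\rho_{i,q}(y)=\sup_p\,\{-p\cdot y-D_i(p,q)\}.$$

We assume that $\rho_{i,q}(0)=0$ and that $\rho_{i,q}(y)$ is continuous in $q$. Both hold whenever $D_i\ge0$ is jointly convex, lower semicontinuous and zero on the diagonal. Her regularizer $\nu_i$ is strictly convex, lower semicontinuous, and finite in the interior of the simplex. With payoff matrix $Q_i$ and $\epsilon_i>0$, she maximizes

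$$U_i(\pi_i,q;Q_i)=-\rho_{i,q}(Q_i^{\top}\pi_i)-\epsilon_i\nu_i(\pi_i).$$

The value $V_i^\pi$ of a stationary policy pair with finite regularizers is the fixed point of the $\gamma$-contraction

$$V\mapsto \big(U_i(\pi_i(s),\pi_{-i}(s);\,r_i(s,\cdot)+\gamma PV)\big)_{s\in S}.$$

**Definition 5 (Stationary RQE).** A stationary pair $\pi$ is a *$\delta$-RQE* if $V_i^\pi(s)\ge V_i^{\pi_i',\pi_{-i}}(s)-\delta$ for every player $i$, state $s$ and stationary policy $\pi_i'$. A stationary RQE is a $0$-RQE.

### 4.2 Theoretical Guarantees

Call player $i$ *oblivious* if, in two-action games, $\rho_{i,q}$ does not depend on $q$. A player who always assumes the worst case is oblivious. Two-action games with such a player are easy: she solves a control problem on her own, and her opponent best responds. This is the only exception to hardness.

**Theorem 3.** *Fix any risk measures, regularizers and $\epsilon_1,\epsilon_2>0$ for which neither player is oblivious. For every $\gamma$ sufficiently close to one, there is a $\delta>0$ such that computing a $\delta$-RQE is PPAD-hard in games with two actions per player and rewards in $[0,1]$.*

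So any condition that guarantees tractability must depend on $\gamma$. We next find this dependence for the model used in the Markov game experiments of [1].

**Theorem 4.** *Let $D_i(p,q)=\tau_i^{-1}\mathrm{KL}(p\|q)$ and $\nu_i(\pi)=-\sum_a\log\pi(a)$, with $\epsilon_i\tau_i\ge1$ for both players. Put $H=(\epsilon_1\epsilon_2\tau_1\tau_2)^{1/4}$.*

*(a) If $\gamma/(1-\gamma)<H/3$, then for all rewards and all numbers of actions the Bellman operator is a contraction in a weighted max norm. The stationary RQE is unique, and value iteration converges geometrically.*

*(b) If $\gamma/(1-\gamma)>7H$, there are constants $B,\delta>0$ such that computing a $\delta$-RQE is PPAD-hard in two-action games with $|r|\le B$.*

In this regime, $\epsilon_1\epsilon_2\tau_1\tau_2$ of order $(1-\gamma)^{-4}$ is therefore necessary and sufficient. When $\epsilon_i\tau_i=1$, finite-horizon games are tractable by [1], but stationary RQE are hard for every $\gamma>7/8$.

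**Theorem 5.** *Let $D_i(p,q)=\tau_i^{-1}\mathrm{KL}(q\|p)$, and let $\nu_i$ be negative entropy. For all $\epsilon_i,\tau_i>0$ and every $\gamma\in(0,1)$, there are constants $B,\delta>0$ such that computing a $\delta$-RQE is PPAD-hard in two-action games with $|r|\le B$.*

These three theorems are proved in Appendix D. The classification also reveals a tractable class of general-sum games.

**Example 2.** Consider turn-based games with entropic risk and logit responses. Put $w=(1/\epsilon_1,-\tau_2)$ and $w'=(-\tau_1,1/\epsilon_2)$. Substituting the mover's logit strategy into the other player's entropic risk gives

$$w\Phi(Q)=\log\sum_ae^{wQ(a)}\ \text{ if player 1 moves},\qquad w'\Phi(Q)=\log\sum_ae^{w'Q(a)}\ \text{ if player 2 moves}.$$

If $\epsilon_1\epsilon_2\tau_1\tau_2=1$, then $w'$ is a multiple of $w$, so $w\Phi$ is always a monotone function of $wQ$. With $wQ$ fixed, the two players' payoffs rise together, and so do their values. Hence $w$ and $(1,0)$ form a tower, and these games are tractable for every $\gamma$. In contrast, Nash equilibria of turn-based games are hard [4, 5]. By Theorem 3, hardness returns when simultaneous moves are allowed.

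## 5 Conclusion

For solution concepts defined state by state, the range of tractable discount factors is set by a Lipschitz constant, and only towers of zero-sum games are tractable at every horizon. Risk aversion and bounded rationality can make long horizons tractable, but their strength must grow with the horizon.

The constants $B$ and $\delta$ in our lower bounds are not explicit. The framework also does not cover nonlinear evaluation of transitions, or concepts that have no Bellman equation. These are the places left to look for a concept that is tractable at every horizon.

## A Certificates and Amplifiers

### A.1 Jacobians

The concepts $\mathcal C$ and $\mathcal C^\circ$ have the same certificates. Indeed, smoothings are averages of translates of $\Phi$, and $\Phi$ is a limit of its smoothings.

A *Jacobian* is a tuple of $n\times n$ matrices $J_a=\partial\Psi/\partial Q(a)$, for some $\Psi\in\mathcal C^\circ$ at some point $Q$. Translation invariance gives

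$$\sum_aJ_a=I.\tag{2}$$

A subspace is *invariant* if every $J_a$ of every Jacobian maps it into itself. By differentiating, and conversely by integrating along segments, a chain with norms is a $\lambda$-certificate exactly when its subspaces are invariant and

$$\Big\|\sum_aJ_av_a\Big\|_j\le\lambda\max_a\|v_a\|_j\quad\text{for all Jacobians, all } j, \text{ and all }v_a\in E_j.\tag{3}$$

Fix a maximal chain $(E_j)$ of invariant subspaces, and call the quotients $E_j/E_{j-1}$ *blocks*. By maximality, no block has a proper nonzero invariant subspace.

### A.2 Gadgets

Fix $\gamma\in(0,1]$. Let $\mathcal G_0$ consist of the maps $x\mapsto\theta x$ on $X$ with $0\le\theta\le1$. Let $\mathcal G_{k+1}$ be the convex hull of the maps

$$x\mapsto\Psi\big((Q(a)+\gamma G_a(x))_a\big)-\Psi(Q),\qquad\Psi\in\mathcal C^\circ,\quad Q\in X^m,\quad G_a\in\mathcal G_k.\tag{4}$$

A *gadget* is an element of the convex hull of $\bigcup_{k\ge1}\mathcal G_k$. By induction, every gadget is smooth and satisfies

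$$G(0)=0,\qquad|G(x)|\le\gamma|x|+c_G.\tag{5}$$

Gadgets describe pieces of games. Until Step 4 of Appendix B.2, we allow transitions to be sub-probability vectors $p$, and we call $\sum_sp(s)V(s)$ the value of $p$. The map (4) is the value of a state with rewards $Q(a)-\Psi(Q)$, in which action $a$ leads to a vector of value $G_a(x)$. Convex combinations correspond to random transitions.

Thus each gadget $G$ is realized by a finite acyclic piece of a game over $\mathcal C^\circ$. The piece has an *entry* distribution on its own states, and it is attached to an *input* sub-probability vector. If its Bellman equations hold and its input has value $x$, then its entry has value $G(x)$.

Let $\mathcal M_k=\{DG(0):G\in\mathcal G_k\}$, and let $\mathcal M$ be the convex hull of $\bigcup_{k\ge1}\mathcal M_k$. Then $\mathcal M_{k+1}$ is the convex hull of the matrices $\gamma\sum_aJ_aM_a$ with $M_a\in\mathcal M_k$. Induction and (2) give

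$$0\in\mathcal M_k,\qquad\mathcal M_k\mathcal M_l\subseteq\mathcal M_{k+l},\qquad\gamma^kI-\mathcal M_k=\mathcal M_k.\tag{6}$$

So $\mathcal M$ is closed under products. It contains every $\gamma J_a$, and its span $\mathcal A$ is the unital algebra generated by the $J_a$. By the chain rule, $DG(x)\in\mathcal A$ for every gadget $G$ and every $x$. Hence each gadget induces a map on $X/E$ for every invariant $E$. Since $G(0)=0$, it also induces a map on each block.

### A.3 The Main Alternative

**Lemma 1.** *For each $\gamma\in(0,1]$, one of the following holds.*

*(i) The dual of each block has a norm $N$ such that $\gamma\sum_aN(wJ_a)\le N(w)$ for all $w$ and all Jacobians. The dual norms then form a $(1/\gamma)$-certificate.*

*(ii) There are an invariant subspace $E$ and a gadget $G$ such that $DG(0)$, acting on $X/E$, has an algebraically simple eigenvalue $\mu<-2$, and all its other eigenvalues have modulus at most one.*

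*Proof.* **Case 1: $\mathcal M$ is bounded on every block.** Fix a block $Y$ and a nonzero $y\in Y$. For $w\in Y^*$, put

$$N_k(w)=\sup\{w(M-M')y:\ M,M'\in\mathcal M_k\}.$$

These seminorms are uniformly bounded, and $N_0\neq0$. The matrices $M_a,M_a'$ can be chosen separately for each $a$, so $\gamma\sum_aN_k(wJ_a)\le N_{k+1}(w)$. For $0<t<1$, the nonzero seminorm $N^t=\sum_kt^kN_k$ therefore satisfies

$$t\gamma\sum_aN^t(wJ_a)\le N^t(w).$$

Normalize each $N^t$ to have maximum one on a fixed sphere, and take a subsequential limit as $t\uparrow1$. The limit $N$ is a nonzero seminorm that satisfies the inequality in (i).

The kernel of $N$ is preserved by each map $w\mapsto wJ_a$. So its annihilator is a nonzero invariant subspace of $Y$, and must equal $Y$. Thus $N$ is a norm. Duality gives (3) with $\lambda=1/\gamma$.

**Case 2: $\mathcal M$ is unbounded on some block.** Let $Y=E_j/E_{j-1}$ be such a block with $j$ largest, and let $E=E_{j-1}$. Write $\mathcal M_Y$ and $\mathcal A_Y$ for the induced sets of matrices in a basis of $Y$.

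*First, $\mathcal A_Y$ contains a matrix of rank one.* Suppose not. Let $\Pi$ be the orthogonal projection of matrices onto $\mathcal A_Y^\perp$. Then $A(\xi):v\mapsto\Pi(v\xi^\top)$ is injective for each $\xi\ne0$. It has the left inverse $(A(\xi)^\top A(\xi))^{-1}A(\xi)^\top$, which is smooth away from $\xi=0$.

Let $f:Y\to Y$ be induced by any gadget. By (5), $|f(y)|\le|y|+c$ in the quotient norm, so $f$ is a tempered distribution. Since $\Pi Df=0$, its Fourier transform satisfies $A(\xi)\hat f=0$. Hence $\hat f$ is supported at the origin, and $f$ is a polynomial. By (5), $f$ is linear with operator norm at most one. So $\mathcal M_Y$ is bounded, a contradiction.

*Second, the unbounded directions of $\mathcal M_Y$ form an ideal.* Define

$$\mathcal L=\{L:\ tL\in\overline{\mathcal M_Y}\text{ for all }t\ge0\}.$$

The set $\mathcal M_Y$ is convex and contains $0$. So $\mathcal L$ is a convex cone, and it consists exactly of the limits of sequences $M_i/c_i$ with $M_i\in\mathcal M_Y$ and $c_i\to\infty$. In particular, $\mathcal L\ne0$.

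By (6), for each $M_i$ there is a $\theta_i\in[0,1]$ with $\theta_iI-M_i\in\mathcal M_Y$. Hence $\mathcal L=-\mathcal L$, and $\mathcal L$ is a subspace. Since $\mathcal M_Y$ is closed under products, $\mathcal L$ is a two-sided ideal of $\mathcal A_Y$.

*Finally, we combine these facts.* Let $v\xi^\top\in\mathcal A_Y$ have rank one. The common kernel of $\mathcal L$ is a proper invariant subspace, so it is zero. Then $\mathcal Lv$ is a nonzero invariant subspace, so it is $Y$. Choose $L\in\mathcal L$ with $\xi^\top Lv=1$.

The matrix $Lv\xi^\top$ is a rank-one projection in $\mathcal L$. So there are matrices $M\in\mathcal M$ whose action on $Y$ is arbitrarily close to $-3Lv\xi^\top$. A sufficiently close one has a simple real eigenvalue below $-2$ on $Y$, and its other eigenvalues on $Y$ lie in the unit disc. On each block above $Y$, the powers of $M$ are bounded, because they lie in $\mathcal M$. So its eigenvalues there have modulus at most one. This proves (ii). ∎

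**Lemma 2.** *If $\Lambda<\infty$, then (i) holds for $\gamma=1/\Lambda$. In particular, a $\Lambda$-certificate exists.*

*Proof.* Any $M\in\mathcal M$ is a convex combination of elements of $\mathcal M_1,\dots,\mathcal M_k$ for some $k$. Take a $\lambda$-certificate with $\lambda>\Lambda$. By (3), $M$ has operator norm at most $(\gamma\lambda)^k$ on each quotient of its chain. Letting $\lambda\downarrow\Lambda$ shows that $M$ has spectral radius at most one. This excludes (ii). ∎

## B Proof of Theorem 1

### B.1 Parts (a) and (b)

Take a $\Lambda$-certificate. Write $E_j=E_{j-1}\oplus F_j$, and let $\Pi_j$ be the projections associated with $X=\bigoplus_jF_j$. The component $\Pi_jTV$ depends only on the components $\Pi_iV$ with $i\ge j$. We can therefore determine the components in the order $j=d,\dots,1$.

Suppose the components above $j$ have been fixed, with sum $W$ and $|W|=O(K)$. The map $T_j(Z)=\Pi_jT(W+Z)$ on $F_j^S$ is $\gamma\Lambda$-Lipschitz in the norm $\max_s\|Z(s)\|_j$.

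Let $|\cdot|'$ denote distance to $E_{j-1}^S$. Choosing a nearest representative gives $|TV|'\le K+\gamma|V|'$. Also, $T_jZ-T_j0$ is congruent to $T(W+Z)-TW$ modulo $E_{j-1}^S$. Hence

$$|T_jZ|'\le\gamma|Z|'+O(K).$$

For any $\eta\in[0,1)$, the iterates $Z_t$ of $(1-\eta)T_j$ from $0$ thus have size $O(K)$, uniformly in $\eta$. They satisfy

$$|Z_t-T_jZ_t|\le O(K)\Big(\eta+\big((1-\eta)\gamma\Lambda\big)^t\Big).$$

Take $\eta=0$ in (a), and take $\eta$ to be a small multiple of $\min\{1,\delta/K\}$ in (b). This gives the stated bounds.

When $\gamma\Lambda<1$, each $T_j$ is a contraction for every $W$, so the solution is unique. Under ordinary value iteration, the error in component $j$ satisfies $e_{t+1}\le\gamma\Lambda e_t+o(1)$ once the higher components converge, by continuity of $T$. Downward induction on $j$ gives convergence. ∎

### B.2 Part (c)

Since $\gamma>\gamma^*$, there is no $(1/\gamma)$-certificate, and Lemma 1(ii) applies. Put $M=DG(0)$ and $\beta=-\mu>2$. On $X/E$, choose $\mathbf e$ and $\ell$ with

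$$M\mathbf e=\mu\mathbf e,\qquad \ell M=\mu\ell,\qquad \ell\mathbf e=1.$$

We also regard $\ell$ as a functional on $X$, and we fix a representative of $\mathbf e$ in $X$. Write $G^k$ for the $k$-fold composition of $G$.

**Step 1: constructing a neuron.** We claim that there is a bounded, continuous, nonconstant $\sigma:\mathbb R\to\mathbb R$ such that, along a subsequence of even $k$,

$$\ell\,G^k(\beta^{-k}x)\longrightarrow\sigma(\ell x)\quad\text{uniformly on bounded subsets of }X.\tag{7}$$

Work in $X/E$, and put $A=M/\mu$. On $\ker\ell$, the spectral radius of $A$ is below $1/2$. Choose a norm on $\ker\ell$ in which $A$ contracts, and extend it by $\|t\mathbf e+v\|=|t|+\|v\|$. Then $\|A\|=1$. Choose $c\ge1$ with

$$\|DG(x)/\mu-A\|\le c\|x\|\qquad\text{for }\|x\|\le1.$$

Let $H_k(x)=G^k(\mu^{-k}x)$. Suppose first that $\|x\|\le1/(4c)$, and put $x_i=G^i(\mu^{-k}x)$. We have $\|x_{i+1}\|\le\beta(1+c\|x_i\|)\|x_i\|$ as long as $\|x_i\|\le 1$, and $\sum_{i<k}\beta^{i-k}\le1$. Induction on $i$ gives

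$$\|x_i\|\le2\beta^{i-k}\|x\|\quad(0\le i\le k),\qquad\prod_{i<k}(1+c\|x_i\|)\le e^{1/2}<2.$$

The derivative $DH_k(x)$ is the product of the factors $DG(x_i)/\mu$. The product over an interval $I$ of indices differs from $A^{|I|}$ by at most $\prod_{i\in I}(1+c\|x_i\|)-1$. This has two consequences.

- We have $\|DH_k(x)-A^k\|\le e^{1/2}-1<2/3$. So the $H_k$ are uniformly Lipschitz on this ball, and $\ell\, DH_k(x)\mathbf e\ge1/3$.
- For $v\in\ker\ell$, the first $\lfloor k/2\rfloor$ factors send $v$ to $A^{\lfloor k/2\rfloor}v+O(\beta^{-k/2})$. The remaining product has norm at most $2$. So $DH_k(x)v\to0$ uniformly.

On a larger ball, use $H_k(x)=G^i(H_{k-i}(\mu^{-i}x))$ with a fixed large $i$. It shows that the $H_k$ are uniformly Lipschitz on every ball, with derivatives along $\ker\ell$ tending to zero.

Since $H_k(0)=0$, the Arzelà–Ascoli theorem gives (7) for a continuous $\sigma$. By the first consequence, $\sigma$ is strictly increasing near $0$. It is bounded because (5) gives $|G^k(\beta^{-k}x)|\le\beta^{-k}|x|+c_G/(1-\gamma)$.

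**Step 2: hardness of networks.** A *network* is a system of equations

$$z_v=\sigma\Big(b_v+\sum_uc_{vu}z_u\Big).$$

An *$\eta$-solution* satisfies each equation within $\eta$. We show that finding one is PPAD-hard for some constant $\eta>0$, even when each equation has a bounded number of terms and all coefficients come from a fixed finite set.

We reduce from Pure-Circuit, which is PPAD-complete [13, Theorem 2.1]. An instance has nodes and gates, and each node is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ subject to two rules.

- A NOR gate has two inputs. Its output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Choose $t_0,t_1$ and rationals $\alpha_i$ with $\sigma(t_0)<\alpha_1<\alpha_2<\alpha_3<\sigma(t_1)$. Decode $z\le\alpha_1$ as $0$, $z\ge\alpha_3$ as $1$, and other values as $\bot$. For $i<j$, let $h_{ij}$ be a continuous function equal to $t_0$ on $(-\infty,\alpha_i]$ and to $t_1$ on $[\alpha_j,\infty)$.

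Assign a function $h$ to each node. For the two outputs of a PURIFY gate with input $u$, use $h_{12}(z_u)$ and $h_{23}(z_u)$. For the output of a NOR gate, use $t_0+t_1-h_{13}(\max\{z_u,z_{u'}\})$. All gates are satisfied provided that, at each node $v$,

$$h=t_0\ \Rightarrow\ z_v\le\alpha_1,\qquad\qquad h=t_1\ \Rightarrow\ z_v\ge\alpha_3.\tag{8}$$

In any $\eta$-solution with $\eta\le1$, all variables lie in $[-R,R]$, where $R=1+\sup|\sigma|$. Hornik's theorem [14, Theorem 2] states that for continuous, bounded, nonconstant $\sigma$, the finite sums $\sum_ic_i\sigma(a_i\cdot z+b_i)$ are uniformly dense in the continuous functions on any compact set.

Approximate the three functions $h$ within $\eta'$ on $[-R,R]$ or $[-R,R]^2$. For each node $v$, introduce the equations

$$z_{v,i}=\sigma(a_i\cdot z+b_i),\qquad z_v=\sigma\Big(\sum_ic_iz_{v,i}\Big),$$

where $z$ lists the inputs of its gate. In an $\eta$-solution, the last argument is within $\eta'+\eta\sum_i|c_i|$ of $h$. By continuity of $\sigma$, choosing first $\eta'$ and then $\eta$ small ensures (8).

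**Step 3: simulating a network by a game over $\mathcal C^\circ$.** Let $k$ be a large member of the subsequence in (7). For each variable $v$, chain together $k$ copies of the piece realizing $G$. Let $p_v$ be the entry of this chain, and let $x_v$ be its value.

Treat each bias as the coefficient of an extra variable that equals $1$. Represent this variable by one state with some map $\Psi$, all rewards equal to $\mathbf e-\Psi(0)$, and no outgoing mass. Its value is $\mathbf e$.

Suppose the equation of $v$ has $d_v$ terms, counting the bias. The input of its chain is the average of $d_v$ vectors, one for each term $c_{vu}z_u$:

- if $c_{vu}\ge0$, the vector $d_vc_{vu}\beta^{-k}p_u$;
- if $c_{vu}<0$, the entry of a new copy of $G$ whose input is $d_v|c_{vu}|\beta^{-k-1}p_u$.

For large $k$, these are sub-probability vectors.

The rewards and stage maps of this game come from a finite set that does not depend on $k$. By (1), all $\delta'$-solutions with $\delta'\le1$ are bounded independently of $k$ and of the network. For such a solution, Taylor's theorem shows that the input of chain $v$ has value $\beta^{-k}y_v$, where

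$$y_v=\sum_{c_{vu}\ge0}c_{vu}x_u+\sum_{c_{vu}<0}c_{vu}\,\mu^{-1}Mx_u+O(\beta^{-k})+O_k(\delta').$$

Smooth maps are Lipschitz on bounded sets, so we also have $x_v=G^k(\beta^{-k}y_v)+O_k(\delta')$.

Put $z_v=\ell x_v$. Since $\ell M=\mu\ell$,

$$\ell y_v=b_v+\sum_uc_{vu}z_u+O(\beta^{-k})+O_k(\delta').$$

The main terms of $y_v$ are bounded independently of $k$, so (7) applies. Choose first $k$ large and then $\delta'$ small. Then $z$ is an $(\eta/2)$-solution of the network. Both choices are independent of the instance.

**Step 4: returning to $\mathcal C$.** In the games of Step 3, each state's map, rewards and list of transition probabilities come from a fixed finite list. Let $\delta>0$ be small. Below, $o(1)$ refers to $\delta\to0$ and is uniform over instances.

Suppose state $s$ uses the smoothing $\Psi$ of $\Phi$ with density $\varphi$. Partition the support of $\varphi$ into finitely many cells $\Omega$ of diameter at most $\delta$. Let $\omega_\Omega$ be the $\varphi$-mass of $\Omega$, and choose $Z_\Omega\in\Omega$. Modify the game as follows.

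1. Replace $s$ by states $(s,\Omega)$ with map $\Phi$, rewards $r(s,\cdot)+Z_\Omega$, and the transitions of $s$. Split each transition into $s$ in the proportions $\omega_\Omega$.
2. Send all missing mass to an absorbing state with some map $\Phi_0\in\mathcal C$ and rewards $Q^0(a)-\Phi_0(Q^0)$, where $Q^0$ is a point of continuity of $\Phi_0$.
3. Round all data to rationals within $\delta$, in $\ell_1$ for transition vectors.

Let $V$ be a relaxed $\delta$-solution of the new game; every $\delta$-solution is one. As in (1), $V$ is bounded independently of $\delta$. The value $V_0$ of the absorbing state satisfies $V_0=\gamma V_0+o(1)$, so $V_0=o(1)$.

Put $\bar V(s)=\sum_\Omega\omega_\Omega V(s,\Omega)$, and let $Q=r(s,\cdot)+\gamma P\bar V$ be the table at $s$ in the old game. The table at $(s,\Omega)$ is $Q+Z_\Omega+o(1)$. Hence there is a $\zeta=o(1)$ such that, for all $Z\in\Omega$,

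$$|V(s,\Omega)-\Phi(Q+Z)|\le\delta+\operatorname{osc}_\zeta(Q+Z).$$

Here $\operatorname{osc}_\zeta(Q')$ is the diameter of the image under $\Phi$ of the open $\zeta$-ball around $Q'$. Integrating against $\varphi$ gives

$$|\bar V(s)-\Psi(Q)|\le\delta+(\max\varphi)\int_{\mathcal B}\operatorname{osc}_\zeta$$

for a fixed ball $\mathcal B$. The right side is $o(1)$ by dominated convergence. This uses only that $\Phi$ is locally bounded and continuous almost everywhere.

So for a small constant $\delta$, the vector $\bar V$ is a $\delta'$-solution of the game in Step 3. The resulting numbers $z_v$ can be computed to any fixed accuracy from fixed rational approximations of the coefficients. This gives an $\eta$-solution of the network, and hence a solution of the Pure-Circuit instance.

The reduction uses finitely many hard-wired rationals and a bounded number of states per gate, so it runs in polynomial time. ∎

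## C Proofs for Section 3.2

### C.1 Proof of Theorem 2

**Step 1: towers have $\gamma^*=1$.** Suppose $Q$ and $Q'$ agree under $w_1,\dots,w_{j-1}$. Applying Definition 4 in both directions shows that their values also agree under these functionals.

Let $t=\max_a|w_j(Q(a)-Q'(a))|$, and let $x_j$ be the $j$-th vector of the dual basis. Comparing $Q$ with $Q'\pm tx_j$ gives $|w_j(\Phi(Q)-\Phi(Q'))|\le t$. So the subspaces $\bigcap_{i<j}\ker w_i$, with the norms $|w_j\cdot|$ on their successive quotients, form a $1$-certificate.

**Step 2: the converse.** Suppose $\Lambda=1$. By Lemma 2, the dual of each block has a norm $N$ with $\sum_aN(wJ_a)\le N(w)$. Let $w$ be an extreme point of its unit ball. By (2), $w=\sum_awJ_a$, so $\sum_aN(wJ_a)=1$.

This expresses $w$ as a convex combination of the unit vectors $wJ_a/N(wJ_a)$, omitting zero terms. By extremality, $wJ_a=N(wJ_a)\,w$ for all $a$.

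Hence $\ker w$ is invariant, so the block has dimension one. Each $J_a$ acts on it by a nonnegative scalar. Thus all the $J_a$ are triangular in one basis, with nonnegative diagonals. Integrating along segments gives Definition 4 for all smoothings, and taking limits gives it for $\mathcal C$.

**Step 3: normalizing rewards.** If $\gamma^*<1$, take a hard family of games at some $\gamma_0\in(\gamma^*,1)$. Fix any $\Phi_0\in\mathcal C$. For $\gamma>\gamma_0$, put

$$h=\frac{\frac12\mathbf 1+\Phi_0(0)}{1-\gamma},\qquad y(s,a)=\frac{r(s,a)+\Phi_0(0)}{\gamma-\gamma_0}.$$

Build a new game in which every original pair $(s,a)$ has reward $\frac12\mathbf 1$. With probability $\gamma_0/\gamma$, it follows its old transition. Otherwise it moves to an absorbing state with map $\Phi_0$ and constant reward $\frac12\mathbf 1+(1-\gamma)y(s,a)$. For $\gamma$ near one, all rewards lie in $[1/4,3/4]^n$.

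In a $\delta$-solution, this absorbing state has value within $\delta/(1-\gamma)$ of $h+y(s,a)$. Write the values of the original states as $V+h$. Up to that error, the new table at $s$ is

$$\tfrac12\mathbf 1+\gamma_0(PV+h)+(\gamma-\gamma_0)(h+y)=r+\gamma_0PV+h.$$

By translation invariance and uniform continuity, $V$ solves the old game to any prescribed accuracy when $\delta$ is small enough. The same holds after rounding the new data to a sufficiently fine fixed precision. ∎

### C.2 Proof of Corollary 2.1

Let $\mathcal W$ be the set of nonzero $w$ such that, for every $\Phi\in\mathcal C$, the number $w\Phi(Q)$ depends only on $(wQ(a))_a$. Equivalently, $\ker w$ is invariant, which means that $w$ is a common left eigenvector of all the $J_a$. So $\mathcal W\cup\{0\}$ is closed.

By Theorem 2, $\mathcal W$ contains some $w$. By hypothesis, it contains $wD$ for every positive diagonal $D$. Keep one nonzero coordinate of $w$ and let the others tend to zero. The limit is a multiple of a coordinate functional, and it lies in $\mathcal W$. ∎

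### C.3 Proof of Proposition 1

For $\gamma\le\gamma^*$, replace each stage map by a smoothing whose density is supported in the $\delta$-ball, and apply Theorem 1. A $(\delta/2)$-solution of that game is a relaxed $\delta$-solution of the original.

For $\gamma>\gamma^*$, apply Steps 1–3 of Appendix B.2 to $\mathcal C^\circ$, whose smoothings again lie in $\mathcal C^\circ$. Step 4 was proved for relaxed solutions and almost everywhere continuous maps.

Finally, Definition 4 holds at all pairs of continuity points if and only if it holds for all smoothings. In one direction, $Q+Z$ and $Q'+Z$ are both continuity points for almost every $Z$, so we may integrate. In the other, smoothings converge to $\Phi$ at its continuity points. The same equivalence applies to the property defining $\mathcal W$. So the classification and its corollary carry over. ∎

## D Proofs for Section 4

### D.1 From Policies to Values

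The RQE value of a stage game is translation invariant. For player $i$, it lies between $\min Q_i-\epsilon_i\nu_i(\text{uniform})$ and $\max Q_i-\epsilon_i\min\nu_i$, so it also has bounded growth.

**Lemma 3.** *Let $\mathcal C$ be a finite set of stage maps, each giving the RQE value on an affine family of $2\times2$ games with unique RQE. For all $\gamma,B,\delta$, there is a $\delta'>0$ such that any $\delta'$-RQE of a game over $\mathcal C$ with $|r|\le B$ yields a $\delta$-solution in polynomial time.*

*Proof.* Let $\pi$ be a $\delta'$-RQE. The optimal value $W_i$ against $\pi_{-i}$ is the fixed point of a $\gamma$-contraction:

$$W_i(s)=\max_xU_i(x,\pi_{-i}(s);Q_i(s)),\qquad Q(s)=r(s,\cdot)+\gamma PW.$$

It is bounded independently of the instance, and $V_i^\pi\le W_i\le V_i^\pi+\delta'$. Since $U_i$ is monotone in the payoffs,

$$U_i(\pi_i(s),\pi_{-i}(s);Q_i(s))\ge V_i^\pi(s)\ge W_i(s)-\delta'.$$

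So $\pi(s)$ is a $\delta'$-equilibrium of $Q(s)$, with best-response values $W(s)$.

The function $U_i$ is upper semicontinuous, and its maximum over $x$ is continuous. Hence any limit of such triples $(Q(s),\pi(s),W(s))$ as $\delta'\to0$ consists of a game, its unique RQE, and its value. By compactness, $|W-TW|\to0$ uniformly over instances.

Finally, a bounded number of value iteration steps computes $W$ to any fixed accuracy. Each step can use a fixed finite table for the continuous function $\max_xU_i$. ∎

With $\delta'=0$, the same inequalities show that a stationary RQE gives a solution whenever stage equilibria are unique, for any numbers of actions. Conversely, a solution is a fixed point of both the evaluation operator and the best-response operator of its stage equilibria. Those equilibria therefore form a stationary RQE.

### D.2 Proof of Theorem 3

Label the actions $0$ and $1$, and identify a mixed strategy with the probability of action $1$. Write

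$$-\rho_{i,q}(y_0,y_1)=y_0+g_i(y_1-y_0,q),\qquad f_i(t)=\max_x\,\{xt-\epsilon_i\nu_i(x)\}.$$

The function $g_i$ is continuous, is concave in its first argument, and satisfies $g_i(0,q)=0$. The function $f_i$ is convex and continuously differentiable. Its derivative is the unique maximizer, and it takes every value in $(0,1)$.

**Step 1: three stage maps.** Let $Y_0,Y_1\in\mathbb R^2$ and $z=Y_1-Y_0$. For $\theta\in\{0,\frac12\}$, consider the game

$$Q(a,b)=Y_a+(\theta ab,\,0).$$

Player 2's payoff does not depend on her action $b$, so she plays $q_0=f_2'(0)$. Player 1 then faces the strictly convex regularizer

$$\nu^\theta(x)=\epsilon_1\nu_1(x)-g_1(\theta x,q_0).$$

Its conjugate $F_\theta$ has the properties listed above for $f_i$. The RQE is unique, with value

$$\Phi^{\theta}(Y)=Y_0+\big(F_\theta(z_1),\ g_2(z_2,F_\theta'(z_1))+f_2(0)\big).$$

Similarly, the game $Q(a,b)=Y_b$ has a unique RQE, with value

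$$\widetilde\Phi(Y)=Y_0+\big(g_1(z_1,f_2'(z_2))+f_1(0),\ f_2(z_2)\big).$$

Let $\mathcal C=\{\Phi^0,\Phi^{1/2},\widetilde\Phi\}$. A game over $\mathcal C$ is a risk-averse Markov game with two actions per player.

**Step 2: $\mathcal C$ is not a tower.** Otherwise, there is a $w\ne0$ such that $w\Phi(Y)$ depends only on $(wY_0,wY_1)$, for all three maps. If $w$ is a multiple of a coordinate functional, the formulas above show that the corresponding player is oblivious. So we may take $w=(1,c)$ with $c\ne0$.

In $\Phi^\theta$, compare $z=(t,y)$ with $(t+cy,0)$. In $\widetilde\Phi$, compare $z=(y,t)$ with $(0,t+y/c)$. For all $t$ and $y$, this gives

$$c\,g_2(y,F_\theta'(t))=F_\theta(t+cy)-F_\theta(t),\tag{9}$$

$$g_1(y,f_2'(t))=c\,\big[f_2(t+y/c)-f_2(t)\big].\tag{10}$$

For each $\theta$, choose $t$ with $F_\theta'(t)=1/2$. The left side of (9) is then the same for both values of $\theta$. So $F_{1/2}$ is a translate of $F_0$ plus a constant, and their conjugates differ by an affine function. Thus $g_1(y,q_0)$ is affine for $y\in(0,\frac12)$.

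By (10) at $t=0$, the function $f_2$ is affine on an interval. Hence $f_2'(t)=f_2'(t')$ for some $t\ne t'$. Applying (10) at $t$ and $t'$ shows that $f_2'$ has period $t-t'$. A monotone periodic function is constant, but $f_2'$ takes every value in $(0,1)$. This is a contradiction.

**Step 3: hardness.** Apply Theorem 2, with $\Phi_0=\Phi^0$ in Step 3 of its proof, and then Lemma 3. States with map $\Phi^{1/2}$ receive reward $\frac12\mathbf 1$ in that construction. So the additional term $ab/2$ keeps all rewards in $[0,1]$. ∎

### D.3 Proof of Theorem 4

Multiply player $i$'s payoffs and values by $\tau_i$, which does not affect the existence of $\lambda$-certificates. With $\kappa_i=\epsilon_i\tau_i$, her objective becomes

$$-\log\sum_bq(b)\,e^{-(Q_i^\top\pi)(b)}+\kappa_i\sum_a\log\pi(a).\tag{11}$$

Put $s_i=\kappa_i^{-1/2}\le1$, so that $\sqrt{s_1s_2}=1/H$.

**Step 1: sensitivity of the best response.** Drop the index $i$. For any positive vector $q$, the maximizer $\pi$ of (11) is interior. It depends smoothly on $(Q,q)$, because the Hessian is negative definite. With $p$ the probability vector proportional to $qe^{-Q^\top\pi}$,

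$$Qp+\kappa/\pi\in\mathbb R\mathbf 1,\qquad\log p-\log q+Q^\top\pi\in\mathbb R\mathbf 1 .$$

Differentiate along a path, and write $x=\dot\pi/\pi$, $y=\dot p/p$ and $z=\dot q/q$. Pair the first relation with $\dot\pi$ and the second with $\dot p$. The terms $\dot\pi^\top Q\dot p$ cancel, as in the monotonicity arguments of [2, 3]. What remains is

$$\kappa\|x\|_2^2=\dot\pi^\top\dot Qp+\mathbb E_p\big[y(z-\dot Q^\top\pi)-y^2\big]\le|\dot Q|\,|x|+\tfrac14\big(|z|+|\dot Q|\big)^2 .$$

Since $|x|\le\|x\|_2$, solving this quadratic inequality gives

$$|x|\le s^2|\dot Q|+\tfrac s2\big(|z|+|\dot Q|\big)\le\tfrac32s|\dot Q|+\tfrac12s|z|.$$

Integrating along a segment in $(Q,\log q)$ yields

$$|\log\pi-\log\pi'|\le\tfrac32s\,|Q-Q'|+\tfrac12s\,|\log q-\log q'|.\tag{12}$$

The open simplex is complete in this logarithmic metric. So every stage game has a unique RQE, by Banach's theorem.

**Step 2: proof of (a).** For two stage games, let $d_i=|Q_i-Q_i'|$. Let $e_i=|\log\pi_i-\log\pi_i'|$ be the distance between their equilibrium strategies. By (12), $e_i\le\frac32s_id_i+\frac12s_ie_{-i}$. Substituting one inequality into the other gives $e_2\le2s_2d_2+s_1s_2d_1$. By (11),

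$$|V_1-V_1'|\le d_1+e_2\le(1+s_1s_2)d_1+2s_2d_2,$$

and symmetrically for player 2.

In the norm $\max_i\sqrt{s_i}\,|v_i|$, the stage value therefore has Lipschitz constant at most $(1+1/H)^2\le1+3/H$. The hypothesis of (a) says that $\gamma(1+3/H)<1$. So $T$ is a contraction, and the observation after Lemma 3 gives uniqueness of the stationary RQE.

**Step 3: two limiting derivatives.** Let $\Phi$ be the RQE value of $2\times2$ games with actions $a,b\in\{\pm1\}$. In both families below, player 2's payoff does not depend on $b$, so she mixes uniformly.

First take $Q(a,b)=Y(a)$, with $z=Y(1)-Y(-1)$. The probability $x$ that player 1 plays $1$ satisfies $z_1=\kappa_1/(1-x)-\kappa_1/x$. Hence $0\le dx/dz_1\le(1-x)^2/\kappa_1$. Her value has gradient $(x,1-x)$ in her own payoffs. Up to a constant, player 2's value is

$$Y_2(-1)-\log\big(1-x+xe^{-z_2}\big).$$

Let $z_2\to\infty$ and then $z_1\to\infty$. The derivative of player 2's value in $z_1$ tends to zero. So the derivative of $\Phi$ with respect to $(Y(1),Y(-1))$ converges to

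$$(v,v')\longmapsto(v_1,v_2').\tag{13}$$

Next take $Q(a,b)=(\sqrt{2\kappa_1}\,ab,\,-La)+(bv_1,v_2)$. The mean $y$ of player 1's action maximizes

$$-\log\cosh(\sqrt{2\kappa_1}\,y+v_1)+\kappa_1\log(1-y^2).$$

At $v=0$, we have $y=0$ and $dy/dv_1=-s_1/\sqrt8$, and her value has derivative zero. Up to a constant, player 2's value is $v_2-\log(\cosh L+y\sinh L)$. As $L\to\infty$, the derivative of $\Phi$ in this direction converges to

$$(bv_1,v_2)_{a,b}\longmapsto\big(0,\ v_2+s_1v_1/\sqrt8\big).\tag{14}$$

The same holds with the players exchanged.

**Step 4: proof of (b).** Suppose $\{\Phi\}$ has a $\lambda$-certificate. Its conditions pass to directional derivatives and to their limits. By (13), an invariant line must be a coordinate axis. By (14) and its counterpart, neither axis is invariant. So the certificate is a single norm on $\mathbb R^2$.

Let $m_i$ be the maximum of $v_i$ on its unit ball. By (13), the four vectors $(\pm m_1,\pm m_2)$ have norm at most $\lambda$. Then (14) and its counterpart give

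$$m_2+s_1m_1/\sqrt8\le\lambda^2m_2,\qquad m_1+s_2m_2/\sqrt8\le\lambda^2m_1 .$$

Hence $(\lambda^2-1)^2\ge s_1s_2/8$. Since $H\ge1$,

$$\lambda^2\ge1+\frac1{\sqrt8\,H}\ge\Big(1+\frac1{7H}\Big)^2 .$$

So $\Lambda\ge1+1/(7H)$, and the hypothesis of (b) gives $\gamma>\gamma^*$. Theorem 1(c) and Lemma 3 complete the proof. ∎

### D.4 Proof of Theorem 5

Use the maps $\Phi^0$ and $\widetilde\Phi$ from Appendix D.2. Here $F_0=f_1$, with $f_1'(0)=1/2$ and $f_1''(0)=1/(4\epsilon_1)$. Also,

$$g_2(y,q)=\min_p\,\{py+\tau_2^{-1}\mathrm{KL}(q\|p)\}.$$

At $q=1/2$, the minimizer $p$ is interior, and it tends to zero as $y\to\infty$. By the envelope theorem, the derivative of $\Phi^0$ with respect to $Y_1$ at $z=(0,y)$ is

$$\begin{pmatrix}1/2&0\\[2pt] \dfrac1{4\epsilon_1\tau_2}\log\dfrac{1-p}p&p\end{pmatrix}.$$

These matrices are unbounded. After division by the lower left entry, they converge to a matrix whose only invariant line is the second axis. For $\widetilde\Phi$, the corresponding line is the first axis.

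A certificate for $\{\Phi^0,\widetilde\Phi\}$ would therefore be a single norm on $\mathbb R^2$. No such certificate exists, because $\Phi^0$ is not Lipschitz. So $\gamma^*=0$, and the result follows from Theorem 1(c) and Lemma 3. ∎
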